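# Silting epimorphisms of arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šťovíček proved that an epimorphism of commutative rings is silting if and only if it is flat. We characterize the silting epimorphisms of every ring. A ring epimorphism $A\to B$ is right silting if and only if $B$ is a direct limit of finitely presented left $A$-modules $M$ such that $B\otimes_AM\to B$ is bijective and $\operatorname{Tor}_1^A(B,M)=0$. It follows that every right flat epimorphism is right silting, and that right silting epimorphisms are closed under composition. We determine exactly the module-finite algebras over which flat and silting epimorphisms coincide. We also show that being silting is not left-right symmetric.

## 1. Introduction

Rings are associative and unital, and $\otimes$ means $\otimes_A$. For a ring epimorphism $\lambda\colon A\to B$, we regard $\mathrm{Mod}\text{-}B$ and $B\text{-}\mathrm{Mod}$ as full subcategories of $\mathrm{Mod}\text{-}A$ and $A\text{-}\mathrm{Mod}$.

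For a map $\sigma$ between projective right $A$-modules, put
$$\mathcal D_\sigma=\{X\mid \operatorname{Hom}_A(\sigma,X)\text{ is surjective}\},\qquad \mathcal X_\sigma=\{X\mid \operatorname{Hom}_A(\sigma,X)\text{ is bijective}\}.$$
For a set $\Sigma$ of such maps, $\mathcal D_\Sigma$ and $\mathcal X_\Sigma$ denote the corresponding intersections. The map $\sigma$ is *partial silting* if $\mathcal D_\sigma$ is closed under direct sums and contains $\operatorname{Coker}\sigma$. The resulting classes $\mathcal D_\sigma$ are the *silting classes* [AMV1].

The epimorphism $\lambda$ is *right silting* if $\mathrm{Mod}\text{-}B=\mathcal X_\sigma$ for some partial silting $\sigma$ [AMV2]. It is *right flat* if $B_A$ is flat. The left-hand notions are defined symmetrically.

### Previously known results

The strongest comparison of these notions that we know is due to Šťovíček.

* If $A$ is commutative, then $\lambda$ is silting if and only if it is flat [Š, Theorem 5.5]. In the commutative noetherian case, flatness is also equivalent to $\operatorname{Tor}_1^A(B,B)=0$ [AMSTV, Proposition 4.5].
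* For general $A$, a right flat epimorphism is right silting under two extra hypotheses on its Gabriel filter $\mathcal G=\{I\le{}_AA\mid B\lambda(I)=B\}$ [Š, Theorem 4.8]. First, for each $I\in\mathcal G$, the left ideals $(I:x)$, $x\in A$, lie in one countably based subfilter. Second, for each countably based Gabriel subfilter of finite type, the associated Giraud subcategory is closed under direct limits.

Marks and Šťovíček showed that universal localizations are silting. They also showed this for epimorphisms with $\operatorname{Tor}_1^A(B,B)=0$ and $\operatorname{pd}B_A\le1$, and proved that silting epimorphisms are of countable type [MS1, Theorem 6.7, Example 6.5, Theorem 6.6].

The condition $\operatorname{Tor}^A_1(B,B)=0$ is always necessary. It is sufficient over hereditary rings [AMV2] and over $\tau$-tilting finite algebras [AMV3], but not in general [Š, Remark 3.10(3)]. The discussion following that remark points out that it is not clear how to recognize silting epimorphisms in general.

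### New results

Call a map $M\to B$ of left $A$-modules a **finite model** of $B$ if $M$ is finitely presented, the induced map $B\otimes M\to B$ is bijective, and $\operatorname{Tor}_1^A(B,M)=0$. Put
$$\mathcal D(B)=\{X\in\mathrm{Mod}\text{-}A\mid X\otimes N=0\text{ for all finitely presented }{}_AN\text{ with }B\otimes N=0\}.$$

**Theorem A.** *For any ring epimorphism $\lambda\colon A\to B$, the following are equivalent.*

* **(a)** *$\lambda$ is right silting.*
* **(b)** *There is a set $\mathcal Z$ of complexes $Z_2\to Z_1\to Z_0$ of finitely generated projective right $A$-modules such that a left $A$-module $Y$ lies in $B\text{-}\mathrm{Mod}$ if and only if*
$$0\to Z_2\otimes Y\to Z_1\otimes Y\to Z_0\otimes Y$$
*is exact for all $Z\in\mathcal Z$.*
* **(c)** *The left $A$-module $B$ is a direct limit of finite models.*
* **(d)** *There is a partial silting map $\sigma$ with $\mathcal X_\sigma=\mathrm{Mod}\text{-}B$ and $\mathcal D_\sigma=\mathcal D(B)$.*

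*In this case $\mathcal D(B)$ is the smallest silting class containing $B$.*

**Theorem B.** *Let $\lambda\colon A\to B$ be any ring epimorphism.*

1. *If $\lambda$ is right flat, then it is right silting, and $\mathcal D(B)=\{X\mid XI=X\text{ for all }I\in\mathcal G\}$.*
2. *If ${}_AB$ is finitely presented, then $\lambda$ is right silting if and only if $\operatorname{Tor}^A_1(B,B)=0$.*
3. *If $\lambda$ and $\mu\colon B\to B'$ are right silting, then so is $\mu\lambda$.*

Part (1) removes both hypotheses of [Š, Theorem 4.8]. For a finite-dimensional algebra $A$, the functorially finite wide subcategories of $\mathrm{mod}\text{-}A$ correspond to the epimorphisms with $\dim B<\infty$ and $\operatorname{Tor}_1^A(B,B)=0$ [MS2, Proposition 4.1]. By part (2), all of them come from partial silting modules, possibly of infinite dimension.

**Theorem C.** *Let $R$ be any commutative ring, and let $A$ be an $R$-algebra that is finitely generated as an $R$-module. The following are equivalent.*

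* **(i)** *An epimorphism with domain $A$ is right silting if and only if it is right flat.*
* **(ii)** *For every $a\in A$, the universal localization $A\to A[a^{-1}]$ is right flat.*
* **(iii)** *For every $\mathfrak p\in\operatorname{Spec}R$, each block of the finite-dimensional algebra $A\otimes_Rk(\mathfrak p)$ has only one simple module up to isomorphism.*

*If these hold, then left silting, right silting, left flat and right flat epimorphisms with domain $A$ all coincide.*

The case $A=R$ is the main theorem of [Š]. Condition (iii) also holds for all Azumaya algebras, and for group rings $RG$ of finite nilpotent groups.

**Theorem D.** *There is a left flat, hence left silting, epimorphism from a local ring that is not right silting.*

So the sides in Theorem B(1) cannot be mixed.

### Methods and credit

We use one nontrivial result from silting theory.

**Finite type theorem** ([MS1, Theorem 6.3] or [AH, Theorem 2.3], with [AMV1, Theorem 3.12]). *If $\sigma$ is partial silting, then $\mathcal D_\sigma=\mathcal D_\Sigma$ for a set $\Sigma$ of maps between finitely generated projective modules.*

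The telescope in Section 4 is inspired by Whitehead's construction of projective modules with prescribed trace ideal [W, HP], and by the use of Mittag-Leffler conditions in [BH]. The colimit in Section 3.2 is the standard orthogonal reflection construction [AR]. The maps used there are analogous to those in Bousfield's homology localization of modules [B] and its finitely presented variants due to Vogel and Levine.

## 2. Cell complexes

Complexes are graded homologically, and $[U,V]$ denotes morphisms in the derived category. A complex is *connective* if its homology vanishes in negative degrees. A *two-term complex* is a map $C_1\to C_0$ of projective right modules, placed in degrees $1$ and $0$. It is *finite* if both terms are finitely generated.

If $C$ is two-term, $X$ is a module and $V$ is connective, then $[C,X]=\operatorname{Hom}(H_0C,X)$ and
$$[C,V[1]]=\operatorname{Coker}\big(\operatorname{Hom}(C_0,H_0V)\to\operatorname{Hom}(C_1,H_0V)\big).\tag{2.1}$$

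Write $(-)^*=\operatorname{Hom}_A(-,A)$. If $C$ is finite, then $C^*$ is a complex of left modules in degrees $0$ and $-1$, and
$$[C,V]=H_0(V\otimes C^*),\qquad \mathcal D_C=\{X\mid X\otimes H_{-1}(C^*)=0\}.\tag{2.2}$$

Let $\Sigma$ be a set of two-term complexes. To *attach a cell* to a two-term complex $W$, choose $S\in\Sigma$ and $\varphi\colon S_1\to W_0$, and form
$$W_1\oplus S_1\to W_0\oplus S_0,\qquad (w,s)\mapsto(dw+\varphi s,\ ds).$$
A *$\Sigma$-extension* of $C$ is obtained from $C$ by a transfinite sequence of attachments, taking unions at limit stages. A *$\Sigma$-cell complex* is a $\Sigma$-extension of $0$.

The next lemma is standard. Part (3) is contained in [Š, Proposition 3.8], which follows [MS1].

**Lemma 2.1.**

1. *If $W$ is a $\Sigma$-cell complex, then $\mathcal D_\Sigma\subseteq\mathcal D_W$ and $\mathcal X_\Sigma\subseteq\mathcal X_W$. If $W$ is a $\Sigma$-extension of $C$, then $[W,V]\to[C,V]$ is onto for every connective $V$ with $H_0V\in\mathcal D_\Sigma$.*
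2. *Every two-term complex $C$ has a $\Sigma$-extension $W$ with $H_0W\in\mathcal D_\Sigma$.*
3. *If $\mathcal D_\Sigma$ is closed under direct sums, there is a partial silting $\sigma$ with $\mathcal D_\sigma=\mathcal D_\Sigma$ and $\mathcal X_\sigma=\mathcal X_\Sigma$.*
4. *If all members of $\Sigma$ are finite, every $\Sigma$-cell complex $W$ is a directed union of finite $\Sigma$-cell complexes $C$ such that $W$ is a $\Sigma$-extension of $C$.*

*Proof.* (1) Given $g\colon W_1\to X$, solve $hd=g$ cell by cell. Each step has a solution if $X\in\mathcal D_\Sigma$, and a unique one if $X\in\mathcal X_\Sigma$. For the second statement, $W/C$ is a $\Sigma$-cell complex, so $[W/C,V[1]]=0$ by (2.1).

(2) Choose an infinite regular cardinal $\kappa$ larger than $|S_1|$ for all $S\in\Sigma$. Proceed in $\kappa$ stages, attaching at each stage one cell for every available pair $(S,\varphi)$. A map $S_1\to H_0W$ lifts to some $\varphi\colon S_1\to W_0$, whose image lies in one stage. The cell attached along $\varphi$ shows that the given map factors through $S_1\to S_0$.

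(3) Apply (2) to $C=\bigoplus_{S\in\Sigma}S$, and let $\sigma=W$. By (1), $\mathcal D_\Sigma\subseteq\mathcal D_W$ and $\mathcal X_\Sigma\subseteq\mathcal X_W$. Since $C$ is a subcomplex and $C_1$ is a summand of $W_1$, we have $\mathcal D_W\subseteq\mathcal D_C=\mathcal D_\Sigma$. If $X\in\mathcal X_W$, then $0=[W,X]\to[C,X]$ is onto by (1), so $X\in\mathcal X_\Sigma$.

(4) Each attaching map involves only finitely many earlier cells. By transfinite induction, each cell belongs to a finite set of cells spanning a subcomplex. These subcomplexes have the required properties. ∎

## 3. From silting to finite models

### 3.1. Proof of (a) ⇒ (b)

Let $\mathrm{Mod}\text{-}B=\mathcal X_\sigma$ with $\sigma\colon P_1\to P_0$ partial silting, and put $T=\operatorname{Coker}\sigma$. After adding the identity map of a projective module, we may assume that $P_0$ is free. By the finite type theorem, $\mathcal D_\sigma=\mathcal D_\Sigma$ for a set $\Sigma$ of finite two-term complexes. We may assume that $\Sigma$ contains $0\to A$.

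View $P_1$ as a complex in degree $0$, and choose a $\Sigma$-extension $P_1\to E$ with $H_0E\in\mathcal D_\sigma$. Its pushout $W$ along $P_1\to P_0$ is a $\Sigma$-cell complex, and there is a triangle
$$E\to W\to\sigma\to E[1].$$
The last map vanishes by (2.1). Hence $T$ is the image of an idempotent endomorphism $e$ of $H_0W$.

Let $\mathcal Z$ be a set of representatives of the complexes $Z_2\to Z_1\to Z_0$ of finitely generated projectives that satisfy
$$[Z,X[1]]=0=[Z,X[2]]\tag{3.1}$$
for all $X\in\mathrm{Mod}\text{-}B$.

*Claim: a module $X$ satisfying (3.1) for all $Z\in\mathcal Z$ lies in $\mathrm{Mod}\text{-}B$.*

The members of $\Sigma$ occur in $\mathcal Z$, so $X\in\mathcal D_\sigma$. Suppose that $X\notin\mathcal X_\sigma$. Then $\operatorname{Hom}(T,X)\neq0$, so there are $h\colon H_0W\to X$ and $t\in T$ with $h(t)\ne0$. Choose a finite $C\subseteq W$ as in Lemma 2.1(4), and $c\in H_0C$, such that $\iota\colon H_0C\to H_0W$ sends $c$ to $t$.

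Since $H_0C$ is finitely presented, there are a larger such subcomplex $C'$ and a map $y\colon H_0C\to H_0C'$ with $\iota'y=e\iota$. Here $\iota'\colon H_0C'\to H_0W$ is induced by inclusion. Let $p\colon H_0C\to H_0C'$ also be induced by inclusion. As $\iota'y(c)=t=\iota'p(c)$, we may enlarge $C'$ so that $y(c)=p(c)$. Put $u=p-y$. Then
$$u(c)=0,\qquad \iota'u=(1-e)\iota.$$

By the first equation, $h\iota$ does not factor through $u$. Thus $\operatorname{Hom}(u,X)$ is not onto.

On the other hand, let $X'\in\mathrm{Mod}\text{-}B$ and $g\colon H_0C\to X'$. By Lemma 2.1(1), $g=\tilde g\iota$ for some $\tilde g\colon H_0W\to X'$. Since $\operatorname{Hom}(T,X')=0$, we have $\tilde ge=0$, and so $g=\tilde g\iota'u$. Thus $\operatorname{Hom}(u,X')$ is onto.

Lift $u$ to a chain map $C\to C'$, and let $Z$ be its cone. For $D\in\mathcal D_\sigma$ we have $[C,D[1]]=[C',D[1]]=0$, and therefore
$$[Z,D[1]]\cong\operatorname{Coker}\operatorname{Hom}(u,D),\qquad [Z,D[2]]=0.$$
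So $Z$ occurs in $\mathcal Z$, but $[Z,X[1]]\neq0$. This contradiction proves the claim.

Write $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. For a left module $Y$, the dual of $Y\to B\otimes Y$ is the evaluation map $\operatorname{Hom}_A(B,Y^+)\to Y^+$. Hence $Y\in B\text{-}\mathrm{Mod}$ if and only if $Y^+\in\mathrm{Mod}\text{-}B$. Since $[Z,Y^+[j]]\cong H_j(Z\otimes Y)^+$, the claim gives (b). ∎

### 3.2. Proof of (b) ⇒ (c)

Let $\mathcal E$ be the class of maps $u\colon N\to N'$ of finitely presented left $A$-modules with the following unique lifting property. Whenever $q\colon E\to E'$ is a surjection of $A$-modules with kernel in $B\text{-}\mathrm{Mod}$, and $\alpha\colon N\to E$ and $\beta\colon N'\to E'$ satisfy $q\alpha=\beta u$, there is a unique $\gamma\colon N'\to E$ with $\gamma u=\alpha$ and $q\gamma=\beta$.

As for any unique lifting property, $\mathcal E$ contains the isomorphisms and is closed under composition and under pushouts of finitely presented modules. It also has the cancellation property: if $u,vu\in\mathcal E$, then $v\in\mathcal E$.

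For $Z\in\mathcal Z$, consider
$$u_Z\colon\operatorname{Coker}(Z_0^*\to Z_1^*)\longrightarrow Z_2^*.$$
The map $\operatorname{Hom}(u_Z,Y)$ is $Z_2\otimes Y\to\operatorname{Ker}(Z_1\otimes Y\to Z_0\otimes Y)$. So (b) says that $Y\in B\text{-}\mathrm{Mod}$ if and only if all $\operatorname{Hom}(u_Z,Y)$ are bijective.

Each $u_Z$ belongs to $\mathcal E$. Indeed, in a lifting problem choose $\gamma_0$ with $q\gamma_0=\beta$, using that $Z_2^*$ is projective. The solutions are the maps $\gamma_0+\delta$, where $\delta\colon Z_2^*\to\operatorname{Ker}q$ satisfies $\delta u_Z=\alpha-\gamma_0u_Z$. There is exactly one such $\delta$.

Let $\mathcal J$ be the category whose objects are the maps $A\to M$ in $\mathcal E$, with commutative triangles as morphisms. By cancellation, all its morphisms lie in $\mathcal E$. Thus $\mathcal J$ is essentially small and has an initial object and pushouts, so it is filtered. Put $G=\varinjlim_{\mathcal J}M$.

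We show that $\operatorname{Hom}(u,G)$ is bijective for every $u\colon N\to N'$ in $\mathcal E$. A map $N\to G$ factors through some $M$ in $\mathcal J$. The pushout $M\sqcup_NN'$ is again in $\mathcal J$, which proves surjectivity.

For injectivity, let $K=\operatorname{Coker}u$. The map $0\to K$ is a pushout of $u$, so $K\to0$ lies in $\mathcal E$ by cancellation. Surjectivity applied to $K\to 0$ gives $\operatorname{Hom}(K,G)=0$, as required. Taking $u=u_Z$, we conclude that $G\in B\text{-}\mathrm{Mod}$.

Now let $A\to M$ be in $\mathcal J$ and let $Y\in B\text{-}\mathrm{Mod}$. Lifting against $Y\to0$ shows that $\operatorname{Hom}(M,Y)\to Y$ is bijective. Hence $B\to B\otimes M$ is bijective. Passing to the limit, $\operatorname{Hom}(G,Y)\to Y$ is also bijective. So $A\to G$ is the reflection of $A$ into $B\text{-}\mathrm{Mod}$, and we identify it with $\lambda$. The map $B\otimes M\to B$ is then inverse to $B\to B\otimes M$.

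Finally, given an extension $0\to Y\to E\to M\to0$, lift $A\to M$ to $E$. The lifting property produces a section of $E\to M$. Thus $\operatorname{Ext}^1_A(M,Y)=0$. Taking $Y=(B_B)^+$ gives $\operatorname{Tor}_1^A(B,M)=0$. So every $M\to B$ in this filtered colimit is a finite model. ∎

## 4. From finite models to silting

Throughout this section, $B=\varinjlim M_i$ with finite models $M_i\to B$. After passing to a cofinal set of indices, we may choose compatible maps $A\to M_i$ with limit $\lambda$. Each induced map $B\to B\otimes M_i$ is bijective.

Let $\mathcal S$ be the set of two-term complexes $C=(A^m\to A^n)$ with $B\otimes H_{-1}(C^*)=0$. By (2.2), $\mathcal D_{\mathcal S}=\mathcal D(B)$. This class contains $\mathrm{Mod}\text{-}B$ and is closed under direct sums. The cokernels of the maps $A\to M_i$ are finitely presented and are killed by $B\otimes-$. Therefore
$$X\to X\otimes B\ \text{ is surjective for all }X\in\mathcal D(B).\tag{4.1}$$

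Let $\mathcal U$ be the class of connective complexes $V$ with $H_0V\in\mathcal D(B)$. For connective $V$, put $\overline V=H_0V\otimes B$, and let $\pi_V\colon V\to\overline V$ be the natural morphism.

Call $f\colon C\to V$ **null** if $\pi_Vf=0$. Equivalently, $gf=0$ for every morphism $g$ from $V$ to a $B$-module.

Call a morphism $x\colon C\to C'$ between members of $\mathcal S$ **absorbing** if, for every $V\in\mathcal U$ and $g\colon C'\to V$, there is a null $g'\colon C'\to V$ with $g'x=gx$. Null morphisms to $B$-modules are zero, so absorbing morphisms are null.

**Lemma 4.1.** *Every null morphism $f\colon C\to U$ with $C\in\mathcal S$ and $U\in\mathcal U$ factors through an absorbing morphism $x\colon C\to C'$.*

*Proof.* Write $C=(A^m\to A^n)$. The differential $B^n\to B^m$ of $B\otimes C^*$ is surjective, so $H_0(B\otimes C^*)\oplus B^m$ is free. We may replace $C$ by $C\oplus(0\to A^m)$ and $f$ by $(f,0)$, since an absorbing morphism remains absorbing after restriction to $C$. So assume that $B\otimes C^*\cong B^r$ in the derived category of left $B$-modules. Let $c\colon C^*\to B^r$ be the adjoint morphism over $A$.

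*Step 1: passing to a finite model.* For connective $V$, the morphism $c$ induces a natural map
$$\theta_V\colon[C,V]=H_0(V\otimes C^*)\longrightarrow H_0(V\otimes^{\mathbf L}B^r)=\overline V^{\,r}.$$
Since $\lambda$ is an epimorphism, $\pi_U$ induces an isomorphism $\overline U\to\overline{\overline U}$. As $\pi_Uf=0$, naturality gives $\theta_U(f)=0$.

On left modules, the functor $[C^*,-]=H_0C\otimes-$ preserves direct limits. So $c$ factors through a morphism $c'\colon C^*\to M$, where $M=M_i^r$ for some $i$. After increasing $i$, the image of $f$ in $H_0U\otimes M$ is zero.

*Step 2: constructing $x$.* Form a triangle
$$F\to C^*\xrightarrow{c'}M\to F[1].$$
Choose a free resolution $P$ of $M$ with $P_0$ and $P_1$ finitely generated. We may take $F_j=(C^*)_j\oplus P_{j+1}$. Thus $F$ is a complex of free modules in degrees $\ge-1$, and $F_{-1}$ and $F_0$ are finitely generated.

The composite $H_0(B\otimes C^*)\to B\otimes M\to B^r$ is bijective, as is its second map. So its first map is bijective. Moreover, $\operatorname{Tor}_1^A(B,M)=0$ and $H_{-1}(B\otimes C^*)=0$. The long exact sequence therefore shows that
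$$B\otimes F_1\to B\otimes F_0\to B\otimes F_{-1}\to0$$
is exact. Its terms are projective $B$-modules, so it stays exact under $X\otimes_B-$. Hence
$$H_0(X\otimes F)=0\quad\text{for all }X\in\mathrm{Mod}\text{-}B.\tag{4.2}$$

Let $F'\subseteq F$ be the subcomplex $F_0\to F_{-1}$. Then $C'=(F')^*$ belongs to $\mathcal S$. Let $x\colon C\to C'$ be dual to $F'\to F\to C^*$.

Put $N=H_1(F/F')$. Since $F/F'$ lies in degrees $\ge1$, there is an exact sequence, natural in connective $V$,
$$H_0V\otimes N\xrightarrow{\ \partial\ }[C',V]\xrightarrow{\ \rho\ }H_0(V\otimes F)\to0.\tag{4.3}$$
Precomposition with $x$ is $\rho$ followed by $H_0(V\otimes F)\to H_0(V\otimes C^*)$. By Step 1, $f$ lifts to $H_0(U\otimes F)$. Since $\rho$ is onto, $f$ factors through $x$.

*Step 3: $x$ is absorbing.* Let $V\in\mathcal U$ and $g\colon C'\to V$. By (4.2) and (4.3), the map $\partial\colon\overline V\otimes N\to[C',\overline V]$ is onto. By (4.1), so is $H_0V\otimes N\to\overline V\otimes N$. Hence there is $z\in H_0V\otimes N$ with $\pi_V\circ\partial z=\pi_V\circ g$. The morphism $g'=g-\partial z$ is null, and $g'x=gx$ because $\rho\partial=0$. ∎

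Let $\Lambda$ be a set of representatives of the two-term complexes $L$ with countably generated terms such that $\mathcal D(B)\subseteq\mathcal D_L$ and $\mathrm{Mod}\text{-}B\subseteq\mathcal X_L$.

**Lemma 4.2.** *Every null morphism $f\colon C\to U$ with $C\in\mathcal S$ and $U\in\mathcal U$ factors through a member of $\Lambda$.*

*Proof.* We construct absorbing morphisms
$$C=C^{(0)}\xrightarrow{x_0}C^{(1)}\xrightarrow{x_1}C^{(2)}\to\cdots.$$
Choose $x_0$ by Lemma 4.1 so that $f$ factors through it. Given $x_{n-1}$, use Lemma 2.1(2) to choose an $\mathcal S$-extension $w\colon C^{(n)}\to W$ with $W\in\mathcal U$. There is a null $w'\colon C^{(n)}\to W$ with $w'x_{n-1}=wx_{n-1}$. By Lemma 4.1, write $w'=w''x_n$ with $x_n$ absorbing.

Fix $V\in\mathcal U$. By Lemma 2.1(1), every $g\colon C^{(n)}\to V$ has the form $hw$, so
$$gx_{n-1}=hw'x_{n-1}=(hw'')x_nx_{n-1}.\tag{4.4}$$
Put $G_n=[C^{(n)},V]$ and $I_n=\operatorname{Im}(G_{n+1}\to G_n)$. By (4.4), each $I_n\to I_{n-1}$ is onto. So the inverse system $(G_n)$ is Mittag-Leffler, $\varprojlim^1G_n=0$, and $\varprojlim G_n\to I_0$ is onto.

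Let $L$ be the homotopy colimit of the sequence, that is, the cone of $1-\mathrm{shift}$ on $\bigoplus_nC^{(n)}$. It is a complex $L_2\to L_1\to L_0$ of countably generated free modules. We use the Milnor sequences
$$0\to{\varprojlim}^1[C^{(n)},V[j-1]]\to[L,V[j]]\to\varprojlim\,[C^{(n)},V[j]]\to0.$$

For $j=0$ and $V=U$, we have $f\in I_0$, so $f$ factors through $L$.

For $j=1$, the vanishing of $\varprojlim^1G_n$ and (2.1) give $[L,V[1]]=0$ for all $V\in\mathcal U$. In particular this holds for $V=L_2[1]$, which means that $L_2\to L_1$ is a split monomorphism. We may therefore replace $L$ by the two-term complex $L_1/L_2\to L_0$. The same vanishing then gives $\mathcal D(B)\subseteq\mathcal D_L$.

Finally, let $X\in\mathrm{Mod}\text{-}B$. Then $[C^{(n)},X[-1]]=0$. The transition maps of the system $[C^{(n)},X]$ vanish because the $x_n$ are null. Hence $[L,X]=0$, and $X\in\mathcal X_L$. ∎

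**Proof of (c) ⇒ (d).** By definition, $\mathcal D(B)\subseteq\mathcal D_\Lambda$ and $\mathrm{Mod}\text{-}B\subseteq\mathcal X_\Lambda$. We prove the reverse inclusions.

Let $X\in\mathcal D_\Lambda$ and $C\in\mathcal S$. The complex $C_1[1]$ has zero $H_0$. So it lies in $\mathcal U$, and the projection $C\to C_1[1]$ is null. By Lemma 4.2, this projection factors through some $L\in\Lambda$. Every morphism $C\to X[1]$ factors through the projection, hence through $L$, and so is zero. Thus $X\in\mathcal D_{\mathcal S}=\mathcal D(B)$.

Now let $X\in\mathcal X_\Lambda$. Then $X\in\mathcal D(B)$, so $X\to X\otimes B$ is onto by (4.1). An element of its kernel defines a null morphism $A\to X$, and $(0\to A)\in\mathcal S$. This morphism factors through a member of $\Lambda$, so it is zero. Hence $X\cong X\otimes B$.

We have shown $\mathcal D_\Lambda=\mathcal D(B)$ and $\mathcal X_\Lambda=\mathrm{Mod}\text{-}B$. Lemma 2.1(3) now gives (d). ∎

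The implication (d) ⇒ (a) is trivial. By the finite type theorem and (2.2), any silting class is defined by conditions $X\otimes N=0$ with $N$ finitely presented. If it contains $B$, it therefore contains $\mathcal D(B)$. This completes the proof of Theorem A.

## 5. Proof of Theorem B

The maps $N\to B$ with $N$ finitely presented form a filtered category with colimit $B$. To verify (c), it suffices to show that each of them factors through a finite model. The finite models then form a cofinal, filtered, full subcategory.

**(1)** Let $B_A$ be flat, and let $N\to B$ be a map with $N$ finitely presented. After replacing $N$ by $N\oplus A$, we may assume that its image contains $1$. Let $K$ be its kernel. By flatness and $B\otimes B\cong B$, the sequence
$$0\to B\otimes K\to B\otimes N\to B\to0$$
is exact. It splits, so $B\otimes K$ is finitely generated over $B$. Choose a finitely generated $K'\subseteq K$ such that $B\otimes K'\to B\otimes K$ is onto. Then $N/K'\to B$ is a finite model, since the Tor condition is automatic. Thus (c) holds.

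Every $I\in\mathcal G$ contains a finitely generated member of $\mathcal G$, so $XI=X$ for all $X\in\mathcal D(B)$. Conversely, if $B\otimes N=0$, flatness shows that every cyclic submodule of $N$ has the form $A/I$ with $I\in\mathcal G$. So $X\otimes N=0$ whenever $XI=X$ for all $I\in\mathcal G$.

**(2)** Condition (c) implies $\operatorname{Tor}_1^A(B,B)=0$, since Tor preserves direct limits. Conversely, if this group vanishes and ${}_AB$ is finitely presented, the identity of $B$ is a finite model.

**(3)** Write $B=\varinjlim M_i$ with finite models $M_i$ over $A$. For a projective resolution $P$ of $M_i$, the sequence
$$B\otimes P_2\to B\otimes P_1\to B\otimes P_0\to B\to0$$
is exact with projective terms. It stays exact under $B'\otimes_B-$, so $\operatorname{Tor}_1^A(B',M_i)=0$.

Let $N\to B'$ be a map from a finitely presented left $A$-module. The induced map $B\otimes N\to B'$ factors through a finite model $M'\to B'$ over $B$. Choose a presentation $B^m\to B^n\to M'\to0$, and let $K=\operatorname{Ker}(B^m\to B^n)$.

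The map $B'^m\to B'^n$ has projective cokernel $B'$, so its kernel is finitely generated. Since $\operatorname{Tor}_1^B(B',M')=0$, this kernel is the image of $B'\otimes_BK$. Choosing finitely many elements of $K$, we obtain a complex
$$B^l\to B^m\to B^n\tag{5.1}$$
which becomes exact in the middle after applying $B'\otimes_B-$.

Lift $N\to M'$ to a map from a finite presentation $A^s\to A^t$ of $N$ to $B^m\to B^n$. Fix $i$. Since $M_i$ is finitely presented, for large $j$ the maps $M_i^l\to B^m$ and $A^s\to B^m$ factor through $M_j^m$. For large $k$, the maps $M_j^m\to B^n$ and $A^t\to B^n$ factor through $M_k^n$. After increasing $k$ again,
$$M_i^l\to M_j^m\to M_k^n\tag{5.2}$$
is a complex, and the maps from $A^s\to A^t$ form a commutative square.

Let $M=\operatorname{Coker}(M_j^m\to M_k^n)$. This module is finitely presented, and $N\to M'$ factors through $M\to M'$. Applying $B\otimes-$ to (5.2) gives (5.1). So $B\otimes M\cong M'$, and $B'\otimes M\to B'$ is bijective.

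Let $I$ be the image of $M_j^m\to M_k^n$. Since (5.2) becomes exact in the middle under $B'\otimes-$, the map $B'\otimes I\to B'\otimes M_k^n$ is injective. Together with $\operatorname{Tor}_1^A(B',M_k^n)=0$, this gives $\operatorname{Tor}_1^A(B',M)=0$. Thus $M\to B'$ is a finite model over $A$. ∎

## 6. Proof of Theorem C

**Lemma 6.1.** *Let $\lambda\colon A\to B$ be a right silting epimorphism of arbitrary rings. If $B\otimes S\neq0$ for every simple left $A$-module $S$, then $\lambda$ is an isomorphism.*

*Proof.* Every nonzero finitely generated module has a simple quotient, so it is not killed by $B\otimes-$. Write $\lambda=\varinjlim(A\to M_i)$ as in Section 4. The cokernel of $A\to M_i$ is finitely generated and is killed by $B\otimes-$, so it vanishes. Thus $M_i=A/J_i$ with $J_i$ finitely generated. In the exact sequence
$$0=\operatorname{Tor}_1^A(B,M_i)\to B\otimes J_i\to B\to B\otimes M_i$$
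the last map is bijective. Hence $B\otimes J_i=0$, and $J_i=0$. ∎

A ring epimorphism $A\to B$ sends central elements to central elements. Indeed, left multiplication by a central element of $A$ is an endomorphism of ${}_AB$, hence of ${}_BB$. In Theorem C, therefore, $B$ is an $R$-algebra.

**(i) ⇒ (ii).** The left $A[a^{-1}]$-modules are the $A$-modules on which $a$ acts bijectively. So condition (b) holds with the single complex $A\xrightarrow{a}A\to0$. The epimorphism is right silting, hence right flat by (i).

**(ii) ⇒ (iii).** Suppose a block of $\Gamma=A\otimes_Rk(\mathfrak p)$ has two nonisomorphic simple modules. Then there is a nonsplit sequence of left $\Gamma$-modules
$$0\to S\to E\to S'\to0$$
with $S\not\cong S'$ simple. Some element of $\Gamma$ acts as $1$ on $S$ and as $0$ on $S'$. Clearing a denominator gives $a\in A$ acting bijectively on $S$ and as zero on $S'$.

For $B=A[a^{-1}]$, we have $B\otimes S=S$ and $B\otimes S'=0$. If $B_A$ were flat, $S\to B\otimes E$ would be bijective, and $E\to B\otimes E$ would split the sequence over $A$. But $A$-linear maps of $\Gamma$-modules are $\Gamma$-linear, so this is a contradiction.

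**(iii) ⇒ (i), and the final assertion.** Condition (iii) is left-right symmetric. By Theorem B(1), it suffices to show that a right silting $\lambda\colon A\to B$ is flat on both sides.

Let $W$ be either $\operatorname{Tor}_1^A(B,N)$ for a left module $N$, or $\operatorname{Tor}_1^A(N,B)$ for a right module $N$. Suppose $W\ne0$. As a left or right $B$-module, it has a simple subquotient $S$. The ring $R$ acts through the division ring $\operatorname{End}_B(S)$. So $\mathfrak p=\operatorname{Ann}_RS$ is prime, and $S$ is a $k(\mathfrak p)$-vector space.

Let $R'$ be the henselization of $R_{\mathfrak p}$. It is flat over $R$, its maximal ideal is $\mathfrak m=\mathfrak pR'$, and its residue field is $k(\mathfrak p)$. Write $A',B',N',W'$ for the base changes to $R'$. Then $W'$ is the corresponding Tor group of $B'$ and $N'$ over $A'$, and $S\otimes_RR'\cong S$ is a subquotient of $W'$. Flat base change preserves finite models, so $A'\to B'$ satisfies (c).

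Since $A'$ is module-finite, $\mathfrak mA'$ lies in its Jacobson radical. Idempotents lift modulo $\mathfrak mA'$, because each $R'[a]$ with $a\in A'$ is a finite commutative $R'$-algebra, hence a finite product of local rings. Lift the block idempotents of $A'/\mathfrak mA'=A\otimes_Rk(\mathfrak p)$ to orthogonal idempotents $e_1,\dots,e_r$ with sum $1$.

For $i\ne j$, the finitely generated $R'$-module $e_iA'e_j$ vanishes modulo $\mathfrak m$, so it is zero. The $e_i$ are therefore central in $A'$, and hence in $B'$. By (iii), each $e_iA'$ has a unique simple left module.

Choose $e=e_i$ acting nontrivially on $S$. Then $eB'/\mathfrak meB'\ne0$. This is a left module over the artinian ring $eA'/\mathfrak meA'$, so it contains the simple left $eA'$-module $S_0$. It is also an $eB'$-module, so adjunction gives $eB'\otimes_{eA'}S_0\ne0$.

Multiplying finite models by $e$ shows that $eA'\to eB'$ satisfies (c). By Theorem A and Lemma 6.1, it is an isomorphism. Hence $eB'$ is projective over $A'$ on both sides, and $e$ annihilates $W'$. This is impossible, since $e$ acts nontrivially on the subquotient $S$. ∎

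## 7. Proof of Theorem D

Let $k$ be a field, and let $V$ be a vector space with basis $v_0,v_1,\dots$. Put $V_n=\langle v_0,\dots,v_n\rangle$, with $V_n=0$ for $n<0$. For $d\in\mathbb Z$, let
$$F_d=\{b\in\operatorname{End}_kV\mid bV_n\subseteq V_{n+d}\text{ for all }n\}.$$
Then $F_dF_e\subseteq F_{d+e}$, so we have rings
$$A=k\cdot1\oplus F_{-1}\ \subseteq\ B=\bigcup_dF_d.$$

Define $x\in F_{-1}$ by $xv_0=0$ and $xv_{n+1}=v_n$. Define $y\in B\setminus A$ by $yv_n=v_{n+1}$. Then $x^Ny^N=1$ for all $N\geq 0$. For each $b\in B$, we have $bx^N\in A$ when $N$ is large.

*The inclusion is an epimorphism.* For $b\in B$ and large $N$, we compute in $B\otimes_AB$:
$$b\otimes1=b\otimes x^Ny^N=bx^N\otimes y^N=1\otimes bx^Ny^N=1\otimes b.$$

*It is left flat.* Suppose $\sum_ja_jb_j=0$ with $a_j\in A$ and $b_j\in B$. Choose $N$ such that all $c_j=b_jx^N$ lie in $A$. Then $b_j=c_jy^N$ and $\sum_ja_jc_j=0$. By the equational criterion, ${}_AB$ is flat. Theorem B(1), applied to the opposite rings, shows that the inclusion is left silting.

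*It is not right silting.* Every $a\in F_{-1}$ is locally nilpotent on $V$, and $1-a$ has inverse $\sum_{n\geq0}a^n\in A$. So $A$ is local with maximal ideal $F_{-1}$. Its unique simple left module $kv_0$ embeds in the left $B$-module $V$, so $B\otimes kv_0\neq0$. If the inclusion were right silting, Lemma 6.1 would give $A=B$. This is false, since $y\notin A$. ∎
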